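\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\F{\mathbb F}\def\P{\mathbb P}\def\E{\mathbb E}
\def\M{\mathbf M}\def\cA{\mathcal A}\def\cE{\mathcal E}\def\cU{\mathcal U}\def\cL{\mathcal L}
\def\eps{\varepsilon}
\newcommand{\cech}{\v{C}ech }

\title[Limit laws for maximally persistent cycles]{Limit laws for maximally persistent cycles in random geometric complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Pi_k(n)$ be the largest death-to-birth ratio in the degree-$k$ persistent homology of a Poisson process of intensity $n$ in $[0,1]^d$, where $1\le k\le d-1$. We prove that $\Pi_k(n)/(\log n/\log\log n)^{1/k}$ converges in probability to a constant, for both the Vietoris--Rips and the \cech filtration and over every finite field. This was known only for the \cech filtration over $\Z/2\Z$.

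We then identify the fluctuations. For suitable constants $b_n$,
$$k\log n\,\bigl(\Pi_k(n)/b_n-1\bigr)$$
converges to the standard Gumbel distribution. We prove this for $k=1$ in both filtrations, and for $k=2$ and $k=d-1$ in the \cech filtration. In particular it holds for the \cech filtration in all degrees when $d\le4$.
\end{abstract}

\maketitle

\section{Introduction}

Persistent homology records the holes of a finite point set, together with the scales at which each hole is born and dies. Before a long-lived hole in data can be called significant, one has to know how long holes live in pure noise. The basic model of noise is a Poisson process of intensity $n$ in $[0,1]^d$. The basic statistic is $\Pi_k(n)$, the largest ratio of death to birth in degree $k$ of the \cech or Vietoris--Rips filtration. Bobrowski, Kahle and Skraba \cite{BKS} proved that for $1\le k\le d-1$ it is, with high probability, within constant factors of
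\[
\Delta_k(n)=\Bigl(\frac{\log n}{\log\log n}\Bigr)^{1/k}.
\]
They conjectured a law of large numbers for both filtrations, and raised the problem of a limit theorem for the fluctuations.

We prove the conjecture for both filtrations, in all degrees and over every finite field (Theorem \ref{thm:lln}). We then show that the relative fluctuations are of order $1/\log n$ and follow a Gumbel law (Theorem \ref{thm:gumbel}). The second result covers loops in both filtrations, and the degrees $2$ and $d-1$ in the \cech filtration. We have not been able to prove it in the remaining cases.

The law of large numbers rests on a deterministic fact: a cycle on $N$ points can be replaced by a nearby polyhedral cycle of volume at most $N$ times a sharp constant. Refining that polyhedral cycle gives efficient configurations at every larger persistence, so the limit exists although we do not know the optimal shape.

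The Gumbel law needs ratios of tail probabilities up to a factor $1+o(1)$, while the tail itself is known only up to a factor $n^{o(1)}$. We therefore compare the tail with itself. A cut-and-paste construction gives the slope of its logarithm over fairly long intervals. A pair of opposite deformations of the point set then shows that this logarithm is nearly convex, which carries the slope down to intervals of length $1/\log n$.

\medskip
\textbf{Earlier work:}\
The closest result is the recent theorem of Bobrowski and Skraba \cite{BS}. They prove the law of large numbers for the \cech filtration over $\Z/2\Z$, for a broad class of densities, and express the limit through covering numbers of the sphere. They leave the Vietoris--Rips filtration and other fields as conjectures. The idea of relating point counts to the mass of a limiting cycle by compactness is theirs, and the short probabilistic argument in Section \ref{sec:lln} follows \cite{BKS,BS}.

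For the \cech filtration on the two-dimensional torus, Hirsch, Lundbye and Otto \cite{HLO} prove a Poisson approximation for the most persistent cycles. Their thresholds are defined by inverting the tail function, so the result does not give the size or the type of the fluctuations of $\Pi_1(n)$. Chenavier and Hirsch \cite{CH} study extremes of additive lifetimes.

Some of our tools come from other subjects. Comparing two opposite deformations so that first-order terms cancel is due to Fr\"ohlich and Pfister \cite{FP}, and Richthammer \cite{Rich} used configuration-dependent deformations in this way for hard-core particles. Deducing a ratio limit from approximate convexity goes back to Kesten \cite{Kesten}. Lemma \ref{lem:lsc} uses the blow-up method of Fonseca and M\"uller \cite{FM}.

\medskip
Section \ref{sec:back} fixes notation and Section \ref{sec:main} states the results. Section \ref{sec:lln} proves the law of large numbers. Section \ref{sec:gumbel} reduces the Gumbel law to a regularity property of the tail, which is proved in Section \ref{sec:tail}. The deterministic lemmas are stated where they are used and proved in Section \ref{sec:topo}.

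\section{Background}\label{sec:back}

We fix $d\ge2$, $1\le k\le d-1$, a finite field $\F$ and one of the two filtrations. Positive constants $C,c$ depend only on these data and may change from line to line. Constants $C_\eps,c_\eps$ may also depend on $\eps$. For $X\subset\R^d$, let $X^s$ be its open $s$-neighborhood and $\cU(X,s)$ the union of the closed $s$-balls centered in $X$. A set is \emph{$s$-connected} if joining its points at distance at most $s$ gives a connected graph.

\subsection{Homology}
Homology has coefficients in $\F$. An \emph{affine chain} is a linear combination of ordered tuples of points, and its support is the union of their convex hulls. It defines a singular chain. It also defines a \emph{polyhedral chain}, in which subdivisions are identified and degenerate simplices vanish. In an open subset of $\R^d$ the three kinds of chains give the same homology. The \emph{mass} $\M(P)$ of a polyhedral $k$-chain is the $k$-volume of its support $\spt P$.

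\subsection{The \cech and Vietoris--Rips complexes}
For a finite set $\sigma$, let $\rho(\sigma)$ be the radius of the smallest ball containing it (\v{C}ech), or half its diameter (Vietoris--Rips). The complex $K(X,r)$ consists of the finite $\sigma\subset X$ with $\rho(\sigma)\le r$. The \emph{mesh} of an affine chain is the largest value of $\rho$ on its simplices. The function $\rho$ is convex and homogeneous in the positions of the vertices, and orthogonal projection does not increase it. Moreover $\frac12\diam\sigma\le\rho(\sigma)\le\diam\sigma$, and
\begin{equation}\label{eq:hull}
\rho(\sigma')\le\rho(\sigma)+\xi\quad\text{if $\sigma'$ lies within distance $\xi$ of the convex hull of $\sigma$.}
\end{equation}
The next fact holds for the \cech complex, and for both complexes when $k=1$. Its second half is the Nerve Lemma.
\begin{equation}\label{eq:nerve}
\parbox{0.85\textwidth}{Every $k$-simplex of $K(X,r)$ lies in $\cU(X,r)$, and every $k$-cycle in $\cU(X,r)$ is homologous there to a cycle of $K(X,r)$.}
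\end{equation}

\subsection{Persistent homology}
A singular $k$-cycle $z$ in $X^R$ determines a class in $H_k(K(X,R))$: subdivide $z$ finely and send each vertex to a nearest point of $X$. This class depends only on the class of $z$ in $H_k(X^R)$. We call $z$ \emph{alive in $(X,R)$} if it is nonzero.

Suppose $z$ is a cycle of $K(X,r)$ supported in $X^\xi$, with $r+\xi\le R$. By \eqref{eq:hull} and the acyclic carrier theorem, the class just defined is the usual image of $z$. This always applies when $R\ge4r$. For the \cech complex of a locally finite set, $z$ is alive exactly when it is nonzero in $H_k(\cU(X,R))$.

\begin{lem}\label{lem:stab}
Suppose every point of $X'$ is within distance $\xi$ of $X$. A cycle in $(X')^{R-\xi}$ that is alive in $(X,R)$ is alive in $(X',R-\xi)$.
\end{lem}
\begin{proof}
A nearest-point map $K(X',R-\xi)\to K(X,R)$ is simplicial by \eqref{eq:hull}, and sends one class of the cycle to the other.
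\end{proof}

A finite $2r$-connected set $Y\subset X$ is an \emph{$(r,R)$-witness in $X$} if some $k$-cycle of $K(Y,r)$ is alive in $(X,R)$. Cycles split over components. So, for $R\ge4r$, a finite set has a bar born by time $r$ and dying after time $R$ exactly when it contains such a witness. Deleting points outside $Y$ preserves a witness. Let $N(q)$ be the least size of a set that is a $(1,q)$-witness in itself.

\subsection{The Poisson process}
Let $\lambda$ be the measure on finite sets that equals $dx_1\cdots dx_j/j!$ on sets of size $j$. For a unit-intensity Poisson process $X$, the Mecke formula \cite{LP} reads
\[
\E\sum_{Y\subset X}g(Y,X\setminus Y)=\int\E\, g(Y,X)\,d\lambda(Y).
\]
The same identity holds with $\lambda$ in place of the law of $X$. Cayley's formula for forests gives two bounds. In a region of volume $V$,
\begin{equation}\label{eq:forest}
\lambda\{Y:|Y|=N,\ Y\text{ has $i$ $u$-connected components}\}\le V^iC^Nu^{d(N-i)}.
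\end{equation}
Given $l$ fixed points, the $N$-point sets in which every point is linked to one of them by steps of length at most $u$ have measure at most $C^{N+l}u^{dN}$.

\section{Maximally persistent cycles}\label{sec:main}

Let $\Pi_k(n)$ be the largest ratio of death to birth in degree $k$ for a Poisson process of intensity $n$ in $[0,1]^d$. Its limit involves a local and a global constant.

Let $\tau(L)$ be the least number of vertices of an affine $k$-chain in $\R^k$ of mesh at most $1$, whose boundary avoids $[0,L]^k$ and which has degree one over this cube. Put
\[
\theta=\liminf_{L\to\infty}\frac{\tau(L)}{L^k},\qquad
\Omega=\inf\{\M(P):P\text{ is alive in }(\spt P,1)\},\qquad \kappa=\theta\,\Omega,
\]
where $P$ ranges over polyhedral $k$-cycles in $\R^d$. Both constants are positive and finite (see Section \ref{sec:count}).

\begin{thm}\label{thm:lln}
For all $d\ge2$ and $1\le k\le d-1$, every finite field, and either filtration,
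\[
\frac{\Pi_k(n)}{\Delta_k(n)}\longrightarrow\Bigl(\frac{k}{(d-k)\kappa}\Bigr)^{1/k}\quad\text{in probability.}
\]
\end{thm}

\begin{thm}\label{thm:gumbel}
Suppose that $k=1$, or that the filtration is \cech and $k\in\{2,d-1\}$. Then there are constants $b_n$ such that for every $x\in\R$,
\[
\lim_{n\to\infty}\P\Bigl(k\log n\,\Bigl(\frac{\Pi_k(n)}{b_n}-1\Bigr)\le x\Bigr)=\exp(-e^{-x}).
\]
\end{thm}

{\bf Remarks:}
\begin{enumerate}
\item For the \cech filtration over $\Z/2\Z$, Theorem \ref{thm:lln} is due to \cite{BS}, where $\kappa$ is identified as the normalized covering number of the unit $k$-sphere. We do not evaluate $\Omega$ for the Vietoris--Rips filtration.
\item One can take $b_n$ to be the $e^{-1}$-quantile of $\Pi_k(n)$, and Theorem \ref{thm:lln} gives its leading order. The scale factor $k\log n$ does not depend on $d$, the field or the filtration.
\item In the cases of Theorem \ref{thm:gumbel}, $\Pi_k(n)-b_n$ is of order $\Delta_k(n)/\log n$, which tends to zero.
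\end{enumerate}

\section{Proof -- Law of Large Numbers}\label{sec:lln}

We rescale so that the process has unit intensity in a cube $Q_n$ of volume $n$. Define $p$ by $(d-k)\kappa p^k\log p=\log n$, and set
\[
m=\kappa p^k,\qquad\mu=(d-k)\log p,\qquad h=k\log n=km\mu .
\]
Theorem \ref{thm:lln} says that $\Pi_k(n)/p\to1$. An extremal cycle will have about $m$ points, each costing a factor of about $e^{-\mu}$. Put
\[
R_-=p^{k/2d},\qquad R_+=(\log n\log\log n)^{1/d},\qquad r_+=eR_+/p,
\]
so that $r_+^d=e^{-(1+o(1))\mu}$. Given $R$ and $|t|\le1$, we write $r=R/(pe^t)$.

\begin{lem}\label{lem:count}
We have $N(q)/q^k\to\kappa$ as $q\to\infty$. Moreover, for $\eps>0$ and large $q$, there are at most $(1+\eps)\kappa q^k$ disjoint balls of radius $c_\eps$ in $B(0,C_\eps q)$ such that any set with one point in each ball contains a $(1,q)$-witness.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
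With high probability the $R_+$-neighborhood of the process contains the convex set $Q_n$, and then no cycle in $Q_n$ is alive at $R_+$. A bar of ratio greater than $pe^t$ therefore gives a $2r_+$-connected set of $N(pe^t)$ points. By \eqref{eq:forest}, the expected number of such sets in a region of volume $V$ is at most
\begin{equation}\label{eq:upper}
V(Cr_+^d)^{N(pe^t)-1}=V\,n^{-e^{kt}+o(1)}.
\end{equation}
For $V=n$ and fixed $t>0$ this tends to zero.

For the lower bound take $R^d\in[p^k,2p^k]$, and scale the balls of Lemma \ref{lem:count}, with $q=pe^t$, by $r$. Consider the event that each ball contains exactly one point and that there is no other point within distance $2R$ of $B(0,C_\eps R)$. On this event the process contains an $(r,R)$-witness. Its probability is at least
\begin{equation}\label{eq:lower}
(c_\eps r^d)^{(1+\eps)e^{kt}m}\,e^{-C_\eps p^k}=n^{-(1+\eps)e^{kt}+o(1)}.
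\end{equation}
The cube contains $n^{1-o(1)}$ independent copies of this event. For fixed $t<0$ and small $\eps$, one of them occurs with high probability.
\end{proof}

\section{Proof -- Gumbel Limit}\label{sec:gumbel}

In this section and the next we assume the hypothesis of Theorem \ref{thm:gumbel}, so \eqref{eq:nerve} is available.

Let $\Lambda=\lceil\log^4n\rceil$, and let $X$ be a unit-intensity Poisson process on the torus $\R^d/\Lambda\Z^d$. All homology is computed in the periodic lift of $X$ to $\R^d$. Let $A(r,R)$ be the event that the lift contains an $(r,R)$-witness. We measure pairs $(R,X)$, with $R_-\le R\le R_+$, by the product of $dR/R$ and $\P$. Define
\[
\cA_t=\{(R,X):X\in A(R/(pe^t),R)\},\qquad G(t)=\text{the measure of }\cA_t,\qquad I=-\log G.
\]
The function $G$ is nonincreasing.

Let $X^*$ be the union of the $4r_+$-connected components of $X$ with more than $\sqrt p$ points. It contains every witness considered here. Call a pair in $\cA_t$ \emph{$\eps$-typical} if
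\[
r^d\ge e^{-(1+\eps)\mu},\qquad |X^*|\le(1+\eps)e^{kt}m,\qquad |X|\le2\Lambda^d .
\]
For such pairs the components of $X^*$ have diameter $o(\Lambda)$, and $R/R_-\to\infty$ if $\eps\le1/(4d)$.

\begin{lem}\label{lem:typ}
Uniformly in $|t|\le1$ we have $G(t)=n^{-e^{kt}+o(1)}$. For fixed $\eps$, the pairs in $\cA_t$ that are not $\eps$-typical have measure at most $n^{-c\eps}G(t)$.
\end{lem}
\begin{proof}
The lower bound on $G$ is \eqref{eq:lower}. By \eqref{eq:forest},
\begin{equation}\label{eq:big}
\P(A(r,R))\le\Lambda^d(Cr^d)^{N(R/r)-1},\qquad \P(|X^*|\ge N)\le e^{-(1-o(1))\mu N}.
\end{equation}
In the second bound we used that $N$ points of $X^*$ lie in at most $N/\sqrt p$ of its components when $|X^*|=N$, and summed over sizes. The other claims follow, since $\P(|X|>2\Lambda^d)\le e^{-c\Lambda^d}$.
\end{proof}

The main work lies in the following proposition, proved in Section \ref{sec:tail}.

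\begin{prop}\label{prop:reg}
If $t_n\to0$ and $x\in\R$, then $G(t_n+x/h)/G(t_n)\to e^{-x}$.
\end{prop}

We also need two deterministic lemmas. The first says that two different long bars need substantially more points than one. The second says that death is determined locally.

\begin{lem}\label{lem:two}
Let $c_0=1/(2|\F|)$ and let $q$ be large. For $i=1,2$, let $Y_i$ be an $(r_i,R_i)$-witness in a set $X$, with $R_i\ge qr_i$, $r_1\le r_2$ and $R_1\le R_2$. If $X$ has no $(r_1,R_2)$-witness, then $|Y_1\cup Y_2|\ge(1+c_0)\kappa q^k$.
\end{lem}

\begin{lem}\label{lem:local}
Let $X$ be locally finite and $s\ge10R$. Suppose that the shell $\{y:\bigl||y-z|-s\bigr|\le3R\}$ lies in $X^{R/10}$. A $k$-cycle of $K(X,R/4)$ supported in $B(z,s/2)$ is alive in $(X,R)$ if and only if it is alive in $(X\cap B(z,2s),R)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:gumbel}]
\emph{The torus.} Let $f(t)$ be the probability that $(R,X)\in\cA_t$ for some $R$. Fix a small $c_1>0$. By \eqref{eq:forest} and \eqref{eq:big}, outside an event of probability $n^{-1-c}$ we have $|X^*|\le(1+c_0/2)m$, and there is no $(2eR_-/p)$-connected set of $N(pe^{-c_1})$ points.

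Work outside that event. Call $(r,R)$ attained if $R\in[R_-,R_+]$, $R/r\ge pe^{-c_1}$ and $A(r,R)$ holds. Any two witnesses can be translated by periods so that their union injects into $X^*$. So by Lemma \ref{lem:two}, if $(r_1,R_1)$ and $(r_2,R_2)$ are attained, then so is $(\min r_i,\max R_i)$.

Let $r_*$ and $R^*$ be the infimum of $r$ and the supremum of $R$ over attained pairs. For $t\ge-c_1$, the set $\{R:(R,X)\in\cA_t\}$ is then $[pe^tr_*,R^*]$, up to endpoints. It is empty at $t=1$, by the bound on $|X^*|$. Its logarithmic length equals the length of the set of $s\ge t$ at which it is nonempty. Taking expectations,
\[
G(t)=\int_t^1f(s)\,ds+O(n^{-1-c})\qquad(|t|\le c_1).
\]
By Lemma \ref{lem:typ} there is $t_n\to0$ at which the integral equals $\Lambda^d/(nh)$. By Proposition \ref{prop:reg}, at $t_n+x/h$ it equals $(1+o(1))e^{-x}\Lambda^d/(nh)$. Since $f$ is monotone, taking difference quotients in $x$ gives
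\begin{equation}\label{eq:f}
f(t_n+x/h)=(1+o(1))e^{-x}\Lambda^d/n .
\end{equation}

\emph{The cube.} Put $t=t_n+x/h$ and $\ell=\log^3n$. In the torus, and also in $Q_n$, the following hold with probability $1-O(n^{-2})$.
\begin{itemize}
\item Every $2r_+$-connected set has at most $\log n$ points.
\item For each $z\in\Z^d$ with $B(z,\ell)$ in the domain, some $s\in[\ell/4,\ell/2]$ satisfies the hypothesis of Lemma \ref{lem:local} for all $R\in[R_-,R_+]$.
\end{itemize}
The first follows from \eqref{eq:forest}. For the second, there are $\lfloor\log^2n\rfloor$ well-separated candidate shells, and they succeed independently with probability $1-o(1)$.

Let $A_z$ be the event that, for some $R\in[R_-,R_+]$, the restriction of the process to $B(z,\ell)$ has an $(r,R)$-witness with at most $\log n$ points, one of them in $z+[0,1)^d$. On the torus, $f(t)=\P(\bigcup_zA_z)+O(n^{-2})$.

In the cube, deaths above $R_+$ are negligible, as in Section \ref{sec:lln}. By \eqref{eq:forest} and \eqref{eq:upper}, so are witnesses with $R\le R_-$ and witnesses within $2\Lambda$ of the boundary. Hence $\{\Pi_k(n)>pe^t\}$ agrees with $\bigcup_zA_z$ up to probability $o(1)$, the union being over $z$ with $B(z,\ell)\subset Q_n$.

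Tile space by blocks of side $\Lambda$. Call the points of a block farther than $\ell$ from its boundary its core. A uniformly random integer shift of the tiling puts any given $z$ in a core with probability $1-O(\ell/\Lambda)$. This has two consequences. On the torus, the probability $f_0$ that $A_z$ occurs for some $z$ in a given core is $(1+o(1))f(t)$. In the cube, for some shift, the probability that some $A_z$ occurs but none occurs in the core of a full block is $o(1)$.

Different cores are independent, and each has probability $f_0$. By \eqref{eq:f},
\[
\P\bigl(\Pi_k(n)\le pe^{t_n+x/h}\bigr)=(1-f_0)^{(1+o(1))n/\Lambda^d}+o(1)\longrightarrow\exp(-e^{-x}).
\]
Take $b_n=pe^{t_n}$.
\end{proof}

\section{Proof -- Regularity of the Tail}\label{sec:tail}

Put $\delta_0=p^{-1/2}$. We first find the slope of $I$ on intervals of length $\delta_0$, and then pass to shorter intervals.

\subsection{Coarse scales}

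\begin{lem}\label{lem:poly}
For every $\eps>0$ and $L_1$ there is $L$ with the following property. If $Y$ is finite, every $k$-cycle of $K(Y,1)$ is homologous in $Y^L$ to a polyhedral cycle $P$ with $\theta\,\M(P)\le(1+\eps)|Y|$. Moreover, $\spt P$ is covered by at most $\eps|Y|$ unit balls together with a family of \emph{tiles}. These are flat $k$-cubes of side $L_1$ in $Y^L$, of total volume at most $(1+\eps)|Y|/\theta$.
\end{lem}

\begin{prop}\label{prop:coarse}
Uniformly in $|t|\le1/2$ and $\delta_0\le\delta\le2\delta_0$,
\[
I(t+\delta)-I(t)=(1+o(1))e^{kt}h\delta .
\]
\end{prop}

\begin{proof}
Fix a small $\eps$. Let $\delta_0/2\le|\delta|\le3\delta_0$, and write $\pm$ for the sign of $\delta$. We show, uniformly in $|t|\le3/4$, that
\begin{equation}\label{eq:coarse}
I(t+\delta-C_\eps/p)-I(t)\le(\delta+C\eps|\delta|)e^{kt}h .
\end{equation}
The two signs give the two inequalities in the proposition. Fix $R$. In Steps 1 and 2, lengths are in units of $r$.

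\emph{Step 1: a deformation of space.}
By \eqref{eq:nerve}, a $k$-cube of side $L_0$ is covered by $\tau(L_0)$ unit balls. So we can fix $L_1$ and $c_\eps$ with the following property. Any image $F'$ of a tile under a linear map within $1/2$ of the identity is covered by $(\theta+\eps^2)\vol_k(F')$ balls of radius $1-3c_\eps$. Let $L\ge dL_1$ be given by Lemma \ref{lem:poly} with accuracy $\eps^2$, and let $L_2$ be a much larger constant.

Put $w=|e^\delta-1|/\eps$. Choose $\ell_1$ dividing the side of the torus, with $L_2\le w\ell_1\le2L_2$. Let $\psi:\R\to\R$ fix the multiples of $\ell_1$, with slope $e^{-\delta}(1\pm\eps)$ on the first part of each period, of length $w\ell_1$, and slope $e^{-\delta}$ on the rest. Apply $\psi$ in every coordinate, with a uniformly random origin.

This gives a homeomorphism $\Psi$ that moves points by $O(L_2)$. Let $S$ be the union of the slabs on which some coordinate has the first slope. On each component of the complement of $S$, the map $\Psi$ is a similarity of ratio $e^{-\delta}$.

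\emph{Step 2: a new witness.}
Let $Y$ be a witness in an $\eps$-typical pair, with cycle $\gamma$. Then $|Y|$ is within a factor $1\pm\eps$ of $e^{kt}m$. Write $\gamma-P=\partial\Sigma$ in $Y^L$, as in Lemma \ref{lem:poly}. To the unit balls of that lemma add unit balls around a maximal $\eps^{-2}$-separated subset of $Y$. Since $Y$ is connected, there are still at most $C\eps^2|Y|$ balls. The cycle $\gamma'=\gamma-\partial(\Sigma|_S)$ is supported in
\[
(\spt\gamma\setminus S)\cup(\spt P\cap S)\cup(Y^L\cap\partial S).
\]
Delete $Y\cap S$, apply $\Psi$ to $Y_0=Y\setminus S$, and add the centers of balls of radius $(1-3c_\eps)e^{-\delta}$ that cover the $\Psi$-images of the following sets.
\begin{enumerate}
\item The part of $Y^L$ within distance $L$ of a hyperplane bounding a slab.
\item The unit balls that meet $S$.
\item The tiles in $S$ that meet no such hyperplane.
\end{enumerate}
We may thin the centers so that the $c_\eps/2$-balls around them are disjoint, and choose each new point freely in its ball. The $e^{-\delta}$-balls around the resulting set $Y'$ still cover $\Psi(\spt\gamma')$.

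The sets $Y$ and $Y'$ are within Hausdorff distance $C_\eps$, so $Y'$ is $C_\eps$-connected. The cycle $\Psi(\gamma')$ is homologous to $\gamma$ in $Y^{C_\eps}$. By \eqref{eq:nerve} and Lemma \ref{lem:stab}, after $Y$ is replaced by $Y'$, the set $Y'$ contains an $(e^{-\delta},R-C_\eps)$-witness.

Let $i$ points be deleted and $j$ added, and let $l=|Y_0\cap S^{2L}|$. Average over the origin. We have $\E i=(d+O(w))w|Y|$ and $\E l\le Cw|Y|$. If $L_2$ is large, items (1) and (2) contribute at most $C\eps^2w|Y|$ to $\E j$.

A tile $F$ lies in a slab normal to $e_a$ with probability at most $w$, and in two slabs with probability $O(w^2)$. If it lies only in a slab normal to $e_a$, then $e^\delta\Psi$ multiplies its volume by $1\pm\eps|\pi_Fe_a|^2+O(\eps^2)$, where $\pi_F$ is the projection onto its plane. Since $\sum_a|\pi_Fe_a|^2=k$, we get $\E j\le(d\pm k\eps+C\eps^2)w|Y|$. Hence
\[
\Xi:=j-i+\eps^2(i+j+l)\quad\text{satisfies}\quad\E\,\Xi\le(k\delta+C\eps|\delta|)|Y|.
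\]
Also $\Xi\ge-|Y|$. So, after increasing $C$, the bound $\Xi\le(k\delta+C\eps|\delta|)|Y|$ holds with probability at least $1/p$. Call such an origin good.

\emph{Step 3: comparing measures.}
Fix the origin and $i,j,l$. Let $\cE$ be the set of $(Y,X)$ such that $Y$ is a witness in $X\cup Y$, the pair $(R,X\cup Y)$ is typical, and the origin is good with these values. By the Mecke formula it suffices to bound $(\lambda\otimes\P)(\cE)$, at the price of a factor $p^C$. Let $\cE'$ be the set of $(Y',X)$ such that $Y'$ is $C_\eps r$-connected, has at most $Cm$ points, and contains an $(re^{-\delta},R-C_\eps r)$-witness in $X\cup Y'$.

Fix $Y_0$ and $X$, and suppose that some deleted set completes them to an element of $\cE$. By the forest bounds, the possible deleted sets have measure at most $p^CC^{i+l}r^{di}$. By Step 2, the added $j$-point sets in $\Psi(S^{2L})$ that lead into $\cE'$ have measure at least $(c_\eps r^d)^j$. The map $Y_0\mapsto\Psi(Y_0)$ has Jacobian $e^{O(|\delta|m)}$, and each $Y'$ arises in at most $2^{j+l}$ ways. Since $C_\eps^{i+j+l}r^{d(i-j)}\le r^{-d\Xi}$ for large $n$,
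\[
(\lambda\otimes\P)(\cE)\le\exp\bigl((\delta+C\eps|\delta|)e^{kt}h\bigr)\,(\lambda\otimes\P)(\cE').
\]

Deleting points of $X$ preserves $\cE'$. We may therefore require that $X$ avoid the $C_\eps r$-neighborhood of $Y'$, at a cost $\exp(C_\eps mr^d)=e^{o(|\delta|h)}$. Then $Y'$ is a whole component of $X\cup Y'$, and the Mecke formula gives
\[
(\lambda\otimes\P)(\cE')\le e^{o(|\delta|h)}\,\E\bigl[|X|\,;\,A(re^{-\delta},R-C_\eps r)\bigr].
\]
The factor $|X|$ costs at most $2\Lambda^d$, up to an additive error $e^{-c\Lambda^d}$. Powers of $p$ are $e^{o(|\delta|h)}$. Integrating over $R$ and using Lemma \ref{lem:typ} proves \eqref{eq:coarse}.
\end{proof}

\subsection{Repairs and perturbations}
From now on ``typical'' means $1/(4d)$-typical. The restriction on $k$ in Theorem \ref{thm:gumbel} comes from the next lemma. Its loss $p^{-k}$ in the death time is only $O(\mu/h)$.

\begin{lem}\label{lem:repair}
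Let $cp\le R/r\le Cp$ and $R\le R_+$. Let $\gamma$ be an affine cycle of mesh at most $2r$, with vertices in $X$, that is alive in $(X,R)$. Let $B$ be a union of $j$ balls of radius $dr$ in the torus, containing a vertex of every simplex of $\gamma$ with $\rho>r$. Then there are at most $Cj$ disjoint balls of radius $p^{-k}r$ with the following property. If we delete any points of $X\cap B$ and add one point in each ball, the result lies in $A(r,Re^{-Cp^{-k}})$.
\end{lem}

Each added point has only polynomial cost. Suppose every $X\in E$ has at most $2\Lambda^d$ points and admits at most $j$ disjoint balls of volume at least $p^{-C}$, such that adding one point in each gives an element of $E'$. Then
\begin{equation}\label{eq:insert}
\P(E)\le p^{Cj}\,\P(E').
\end{equation}
Indeed, the suitable added sets have $\lambda$-measure at least $p^{-Cj}$, and a configuration so obtained has at most $p^{Cj}$ subsets of size at most $j$. Now apply the Mecke formula.

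In the rest of this section a \emph{simplex} is a set of $k+1$ points.

\begin{lem}\label{lem:perturb}
Let $\eta\le\xi\le1/10$ and $r/2\le r'\le r$. Suppose each $X\in E$ has a distinguished family of $i$ disjoint simplices with $|\rho-r'|\le\eta r$. Suppose that moving their vertices arbitrarily by at most $\xi r$ always gives some $X'\in E'$, and that in each $X'$ at most $M^i$ families arise in this way. Then $\P(E)\le(CM\eta/\xi)^i\,\P(E')$.
\end{lem}
\begin{proof}
By homogeneity, the set of simplices with $|\rho-r'|\le\eta r$ lies within $C\eta r$ of the boundary of the convex set $\{\rho\le r'\}$. It therefore fills at most a fraction $C\eta/\xi$ of any product of $k+1$ balls of radius $\xi r$. Label the points, and compute the volume of the set of pairs $(X,X')$ by integrating in both orders.
\end{proof}

\subsection{Tight simplices}
Put $D=p^{1/(40d^2)}$. Fix $t=o(1)$ and $1/(\mu h)\le\delta\le2\delta_0$. In this subsection and the next we assume
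\begin{equation}\label{eq:hyp}
I(t)-I(t-s)\le2sh\qquad\text{for all }2\delta\le s\le1/4 .
\end{equation}
Set $\eta_0=D^4\delta$ and $W=C_0(\delta h+\mu)$, where $C_0$ is a large constant.

For $x\in X$, let $u_x$ be the least $u$ such that the $2u$-connected component of $x$ has more than $\sqrt p$ points. Define the \emph{slack} of a simplex by
\[
s_\sigma=\max\Bigl(|\rho(\sigma)/r-1|,\ \min_{x\in\sigma}u_x/r-1\Bigr).
\]
Moving all points by at most $\xi r$ changes each slack by at most $\xi$. For a simplex in the cycle of a witness, $s_\sigma=1-\rho(\sigma)/r$.

A simplex and its vertices are \emph{$\eta$-tight} if $s_\sigma\le\eta$. Let $T(\eta)$ be the number of $\eta$-tight points. For $\eta\le1/10$ these points lie in $X^*$. The \emph{$\eta$-clusters} are the classes of the equivalence relation on $X$ generated by the $\eta$-tight simplices. A cluster is \emph{large} if it has more than $D$ points. Let $\cL$ be the union of the large $\eta_0$-clusters.

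Divide the torus into equal cells of side between $r/2$ and $r$. A cell is \emph{dense} if it has more than $M_0$ points, where $M_0$ is a large constant. A point is \emph{crowded} if it is within $10r$ of a dense cell. An uncrowded point has boundedly many points within $10r$.

\begin{lem}\label{lem:tight}
Outside a subset of $\cA_t$ of measure $CG(t)/p$, the pair $(R,X)$ is typical and
\[
\text{\rm(a) at most $W$ points are crowded,}\qquad\text{\rm(b) }T(\eta_0)\le CD\eta_0h,\qquad\text{\rm(c) }|\cL|\le CW.
\]
\end{lem}

\begin{proof}
We consider only typical pairs. By \eqref{eq:hyp}, we have $G(t-\delta-Cp^{-k})\le e^{C(\delta h+\mu)}G(t)$.

(a) Suppose there are $j$ dense cells containing $s$ points in all, so that $j\le s/M_0$. Delete these points and apply Lemma \ref{lem:repair}. There are $p^{Cj}$ choices of cells, and the possible deleted sets have measure at most $(er^d)^s$. By the Mecke formula and \eqref{eq:insert}, such pairs have measure at most
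\[
p^{Cj}(er^d)^s\,G(t-Cp^{-k})\le p^{-s/4}\,G(t-Cp^{-k}).
\]
Here we used $r^d\le p^{-1/2}$ and took $M_0$ large. At most $Cs$ points are crowded. Summing over $s\ge W/C$ and $j\le s$ proves (a).

Now assume (a). From any $V\ge2W$ points that are $\eta$-tight, we can greedily choose $i\ge cV$ uncrowded ones at mutual distance more than $6r$. They lie in $i$ disjoint $\eta$-tight simplices, and determine these simplices up to $C^i$ choices.

(b) Let $\eta_0\le\eta\le1/(10D)$. For a large constant $C_1$, we claim that outside measure $G(t)/p$,
\begin{equation}\label{eq:rec}
T(\eta)\le C_1\bigl(T(D\eta)/D+W+D\eta h\bigr).
\end{equation}
If this fails, choose $i\ge cT(\eta)$ simplices as above and move their vertices by at most $\xi r$, where $\xi=D\eta/4$. The chosen points are $(\eta+\xi)$-tight in the new configuration. The number of such points there is at most $T(D\eta)\le CDi/C_1$. So Lemma \ref{lem:perturb} applies with $M=CD/C_1$.

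The new configuration lies in $A((1+\xi)r,R-\xi r)$. For given $i$, the failing pairs therefore have measure at most $(C/C_1)^iG(t-D\eta)\le e^{-i+2D\eta h}G(t)$. Summing over $i\ge cC_1(W+D\eta h)$ proves the claim.

Divide \eqref{eq:rec} by $\eta$ and iterate over $\eta_0,D\eta_0,\dots$, up to the first scale above $1/(10D)$. This takes a bounded number of steps. At the last scale $T\le|X^*|\le Cm$. Since $W\le\eta_0h$, we obtain (b).

(c) Suppose $|\cL|\ge C_2W$, with $C_2$ large. Each point of $\cL$ has $D$ points of $\cL$ within distance $3Dr$. Hence, for fixed $C_3$, the $2dC_3Dr$-neighborhood of $\cL$ is covered by $C|\cL|/D$ balls of radius $Dr$. By (a) it contains at most $CD^{d-1}|\cL|$ points.

Put $\eta_j=D^{(d+2)j}\eta_0$ for $j\le2d$, and note that $\eta_{2d}\le p^{1/8}\delta$. Let $V_j$ count the $\eta_j$-tight points within distance $jC_3Dr$ of $\cL$, where $C_3=10d$. Then $V_0=|\cL|$ and $V_{2d}\le CD^{d-1}V_0$. So $V_{j+1}\le D^{1/2}V_j$ for some $j<2d$.

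Take a grid of boxes of side between $Dr$ and $2Dr$. Among polynomially many shifts of it, there is one for which at most $CV_j/D^{1/2}$ of the points counted by $V_{j+1}$ are within $10r$ of a wall. From the points counted by $V_j$, choose $i\ge cV_j$ disjoint $\eta_j$-tight simplices as above, farther than $5r$ from the walls. They occupy at most $Ci/D$ boxes, which contain at most $CD^di$ points. With $\xi=c\eta_{j+1}/D$, do the following.
\begin{enumerate}
\item Contract each of these boxes toward its center by the factor $1-\xi$.
\item Move the vertices of the chosen simplices arbitrarily by at most $\xi r/2$.
\item Apply Lemma \ref{lem:repair}.
\end{enumerate}
In the first two steps no point moves by more than $\eta_{j+1}r/2$. A simplex of the cycle still has $\rho\le r$ if it lies inside a contracted box, or has no vertex in one, or was not $\eta_{j+1}$-tight. Every other simplex has a vertex counted by $V_{j+1}$ near a wall. So step (3) adds at most $Ci/D^{1/2}$ points. The logarithm of the death time drops by at most $\delta+Cp^{-k}$.

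Fix $i$, which is at least $cD$. The choices of $j$, the shift and the boxes cost $p^{C+Ci/D}\le e^i$. Step (1) is injective with Jacobian at least $e^{-Ci}$, because $\xi D^d\le1$. Step (3) costs at most $e^i$, by \eqref{eq:insert}. For step (2), Lemma \ref{lem:perturb} with $r'=(1-\xi)r$ and $M=CD^d$ gives the factor $(CD^d\eta_j/\xi)^i\le(C/D)^i$. So these pairs have measure at most $(C/D)^iG(t-\delta-Cp^{-k})$. Summing over $i\ge cC_2W$ proves (c).
\end{proof}

\subsection{Approximate convexity}
Put $\eps_1=D^{-1/3}$, $a=(1-\eps_1)\delta$ and $b=(1+\eps_1)\delta$.

\begin{lem}\label{lem:convex}
Under \eqref{eq:hyp},
\[
I(t+a)-I(t)\le I(t)-I(t-b)+\eps_1(1+\delta h).
\]
\end{lem}

\begin{proof}
Take a uniformly shifted grid of boxes of side between $Dr$ and $2Dr$. Let $z$ be a $CD$-Lipschitz map with $|z(x)-x|\le CDr$ that sends each point farther than $r$ from the walls to the center of its box.

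For $x\in X$ and $0\le u\le\eta_0$, let $c_x(u)=z(x)$ if the $u$-cluster of $x$ is large. Otherwise let $c_x(u)$ be the coordinatewise minimum of that cluster. Define
\[
c_x=\frac1{\eta_0}\int_0^{\eta_0}c_x(u)\,du,\qquad v_x=c_x-x,\qquad\Phi_\pm(X)=\{x\pm\delta v_x:x\in X\}.
\]
Then $|v_x|\le CDr$, and $v_x=0$ unless $x$ is $\eta_0$-tight.

\emph{Jacobians.} Suppose all points move by at most $\zeta r$. The new $u$-cluster of $x$ then lies between the old clusters at levels $u-\zeta$ and $u+\zeta$. While the cluster is small, each coordinate of $c_x(u)$ is monotone in $u$ and varies by at most $CDr$. The level at which the cluster becomes large changes by at most $\zeta$. It follows that $v$ is $CD/\eta_0$-Lipschitz in the supremum norm on labelled configurations.

Since $\delta D/\eta_0=D^{-3}$, the maps $\Phi_\pm$ are injective and bi-Lipschitz. Almost everywhere, the derivative $v'$ has rank at most $dT(\eta_0)$ and spectral radius at most $CD/\eta_0$. When Lemma \ref{lem:tight}(b) holds, the Jacobians therefore satisfy
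\begin{equation}\label{eq:jac}
J_+J_-=\det\bigl(1-\delta^2(v')^2\bigr)\ge\exp\bigl(-CT(\eta_0)D^{-6}\bigr)\ge e^{-C\delta h/D}.
\end{equation}

\emph{The cycle.} Let $\sigma$ be a simplex in the cycle of a witness, with $\rho(\sigma)=(1-s)r$. Call it damaged if it has a vertex in $\cL$ within $r$ of a wall. We claim that $\rho(\Phi_\pm\sigma)\le(1\mp\delta)r$ unless $\sigma$ is damaged.

If $s\ge\eta_0$, this holds because points move by at most $C\delta Dr$. If $s<\eta_0$, then $c_x(u)=c_y(u)$ for $x,y\in\sigma$ and $u\ge s$, so $|c_x-c_y|\le CDrs/\eta_0$. Since $x\pm\delta v_x=(1\mp\delta)x\pm\delta c_x$,
\[
\rho(\Phi_\pm\sigma)\le(1\mp\delta)(1-s)r+CD^{-3}sr\le(1\mp\delta)r .
\]

Let $\mathcal G$ consist of the triples $(R,X,\text{shift})$ that satisfy Lemma \ref{lem:tight} and have at most $W/D^{1/2}$ points of $\cL$ within $r$ of a wall. By Markov's inequality, $\mathcal G$ has measure at least $(1-CD^{-1/2})G(t)$.

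If the bound $CW$ in Lemma \ref{lem:tight}(c) is less than $D$, then $\cL$ is empty and nothing is damaged. Otherwise $\delta h\ge cD$, and we apply Lemma \ref{lem:repair} to the damaged simplices. This adds at most $C\delta h/D^{1/2}$ points, and its loss $Cp^{-k}$ is at most $C\mu\delta/D$. In both cases, by Lemma \ref{lem:stab}, we arrive in $A(re^{\mp\delta},Re^{-\eps_1\delta})$.

For a fixed number of points, the law of $X$ is a multiple of Lebesgue measure. A change of variables and \eqref{eq:insert} give
\[
\int_{\mathcal G}J_+\le e^{C\mu\delta h/D^{1/2}}G(t+a),\qquad\int_{\mathcal G}J_-\le e^{C\mu\delta h/D^{1/2}}G(t-b).
\]
Multiply these, and apply the Cauchy--Schwarz inequality and \eqref{eq:jac}. We get $G(t+a)G(t-b)\ge G(t)^2e^{-\eps_1(1+\delta h)}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
Assume $x\neq0$. Let $\overline s(\delta)$ and $\underline s(\delta)$ be the supremum and the infimum of $(I(t+\delta)-I(t))/(\delta h)$ over $|t-t_n|\le\delta_0+4\delta$. Summing Proposition \ref{prop:coarse} over consecutive intervals shows that both are $1+o(1)$ for $\delta_0\le\delta\le4\delta_0$. It also gives the inequality in \eqref{eq:hyp} for $s\ge\delta_0$.

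Let $|x|/(2h)\le\delta\le2\delta_0$, and suppose that $\overline s\le2$ on $[2\delta,\delta_0]$. Then \eqref{eq:hyp} holds whenever $|t-t_n|\le\delta_0+6\delta$. The interval $[t-b,t+a]$ has length $2\delta$. By Lemma \ref{lem:convex}, up to the error term, its right part carries at most half of the increment of $I$ and its left part at least half. Hence, with $C$ depending on $x$,
\[
\overline s(a)\le(1+C\eps_1)\overline s(2\delta)+C\eps_1,\qquad
\underline s(b)\ge(1-C\eps_1)\underline s(2\delta)-C\eps_1 .
\]
Going from $\delta_0$ down to $|x|/(2h)$ takes $O(\log p)$ halvings, and $\eps_1\log p\to0$. By downward induction on dyadic ranges of scales, the first inequality gives $\overline s\le1+o(1)$ throughout, which maintains the assumption. The second then gives $\underline s(|x|/h)\ge1-o(1)$. Thus $I(t_n+x/h)-I(t_n)\to x$.
\end{proof}

\section{Proofs for Topological Lemmas}\label{sec:topo}

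We use flat chains with coefficients in a finite normed abelian group. On $\F$, every nonzero element has norm $1$. The mass of a polyhedral chain weights volume by the norm of the coefficient. The flat norm of $T$ is the infimum of $\M(Z)+\M(S)$ over $T=Z+\partial S$. Flat chains form the completion, and the mass of a flat chain is the least lower limit of the masses of polyhedral chains converging to it. We need the following results of Fleming \cite{Fleming}; see also White \cite{White1,White2}.

\begin{itemize}
\item \emph{Deformation.} For a polyhedral $k$-chain $T$ and $s>0$, we can write $T=T'+T''+\partial S$ with polyhedral terms, where $T'$ is a chain of the cubical grid of side $s$, and
\[
\M(T')\le C(\M(T)+s\M(\partial T)),\quad\M(T'')\le Cs\M(\partial T),\quad\M(S)\le Cs\M(T).
\]
The chains $T'$ and $S$ lie within $Cs$ of $\spt T$, and $T''$ lies within $Cs$ of $\spt\partial T$.
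\item \emph{Compactness.} The chains in a fixed cube with bounded mass and boundary mass form a compact set in the flat norm.
\item \emph{Rectifiability.} A flat chain of finite mass is a countable sum of disjoint measurable pieces of $C^1$ manifolds, with coefficients. Its mass is the integral of the norm of the coefficient.
\item \emph{Restriction.} If $T_j\to T$ with bounded mass, then mass in open sets is lower semicontinuous. Along a subsequence, the restrictions to almost every cube in a concentric family converge.
\end{itemize}

\subsection{Gluing and lower semicontinuity}

\begin{lem}\label{lem:glue}
Let $c$ be an affine $k$-chain of mesh at most $1$, and $P$ a polyhedral $k$-chain. Let $O$ be an open set containing the supports of $\partial c$, of $\partial P$, and of the polyhedral chain $P-c$. For $0<\eps<1$ there is an affine chain $c'$ of mesh at most $1+\eps$, with at most $C_\eps\vol(O^1)$ vertices besides those of $c$, that is homologous to $P$ in $(\spt c\cup O)^1$ relative to $(\spt\partial P)^1$.
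\end{lem}
\begin{proof}
Let $\beta$ be a fine triangulation of $\partial P$. The affine cycle $\beta-\partial c$ bounds $P-c$ in $O$. So it bounds an affine chain $e$ in $O$ that is homologous to $P-c$.

Subdivide $e$ barycentrically until its mesh is at most $1$, and add the standard chain homotopy between $\partial e$ and its subdivision. The simplices of this homotopy lie in convex hulls of simplices of $\partial e$, so their mesh is at most $1$ by \eqref{eq:hull}. Add $c$. Finally, move every vertex that is not a vertex of $c$ to the nearest point of a grid of side $\eps/(2\sqrt d)$.
\end{proof}

\begin{lem}\label{lem:lsc}
Let $r_j\to0$. Let $\gamma_j$ be a $k$-cycle of $K(Y_j,r_j)$, homologous in $Y_j^{Cr_j}$ to a polyhedral cycle $\Gamma_j$. Suppose that $r_j^k$ times the counting measure of $Y_j$ converges vaguely to $\nu$ on an open set $O$. Suppose also that, on each compact subset of $O$ and for large $j$, $\Gamma_j$ agrees with $T_j$, where $T_j\to T$ with bounded mass. Then in $O$ the measure $\nu$ is at least $\theta$ times the mass measure of $T$.
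\end{lem}
\begin{proof}
Let $x\in O$ be a point in the rectifiable set carrying $T$. Let $Q$ be the cube of side $s$ centered at $x$ and aligned with the tangent plane. Let $\pi$ be the projection onto that plane, and $F=\pi(Q)$. For almost every $x$, after multiplying by a scalar, $\pi(T|_Q)$ has degree one on $F$ outside a set of volume $o(s^k)$. By differentiation of measures, it suffices to show that $\nu(Q)\ge(\theta-o(1))s^k$ along some sequence $s\to0$. We may assume that $\nu(\partial Q)=0$ and $\Gamma_j|_Q\to T|_Q$.

Let $c_j$ be the part of $\gamma_j$ formed by the simplices meeting $Q$. Only $o(r_j^{-k})$ points of $Y_j$ lie within $Cr_j$ of $\partial Q$. Let $O_j$ be the $Cr_j$-neighborhood of their projections in the plane, so that $\vol_k(O_j)\to0$. The boundary of $\pi c_j$ lies in $O_j$.

Write $\gamma_j-\Gamma_j=\partial S_j$, restrict to $Q$ and project. Polyhedral $(k+1)$-chains vanish in a $k$-plane, so $\pi c_j$ and $\pi(\Gamma_j|_Q)$ have the same degree outside $O_j$. For $k$-chains in a $k$-plane the flat norm equals the mass. Hence the set where the degree of $\pi c_j$ differs from the indicator of $F$ has volume $o(s^k)$ in the limit $j\to\infty$. Its boundary lies in $\overline{O_j}\cup\partial F$, so its $Cr_j$-neighborhood satisfies the same bound.

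Apply Lemma \ref{lem:glue} in the plane at scale $r_j$, with $P$ the cube $F$ enlarged by $2r_j$. For large $j$ this gives
\[
r_j^k\,\tau\Bigl(\frac{s}{(1+\eps)r_j}\Bigr)\le\nu(Q)+C_\eps\,o(s^k).
\]
Let $j\to\infty$, then $s\to0$, then $\eps\to0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:poly}}
This proof applies to both filtrations in every degree. We prove a version for pairs, which Lemma \ref{lem:two} needs. Fix $0<\alpha\le1$, on which constants may depend. Let $\gamma_1$ and $\gamma_2$ be cycles of $K(Y,\alpha)$ and $K(Y,1)$. Regard $\gamma=(\gamma_1,\gamma_2)$ as a cycle with coefficients in $\F^2$. Give $(g_1,g_2)$ the norm $\alpha^{-k}$ if $g_1\ne0$, and the norm $1$ if $g_1=0\ne g_2$. We show that Lemma \ref{lem:poly} holds for $\gamma$ with this mass. The stated lemma is the case $\gamma_1=0$, $\alpha=1$.

Deform $\gamma$ to a cycle $\Gamma$ of the unit cubical grid, homologous to it in $Y^C$. Partition space into half-open cubes $Q$ of integer side $L$, and let $\Gamma_Q$ consist of the faces of $\Gamma$ with center in $Q$. Let $N_Q$, $N'_Q$ and $N''_Q$ count the points of $Y$ within distance $C$ of $Q$, within $\eps^2L$ of $\partial Q$, and within $C$ of $\partial Q$, respectively. Counting faces gives $\M(\Gamma_Q)\le CN_Q$ and $\M(\partial\Gamma_Q)\le CN''_Q$.

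For some integer shift of the partition, $\sum N'_Q\le C\eps^2|Y|$ and $\sum N''_Q\le C|Y|/L$. In particular $\sum N_Q\le(1+C/L)|Y|$. Call $Q$ good if $N'_Q\le\eps N_Q$ and $N''_Q\le N_Q/(\eps L)$. The other cubes have $\sum N_Q\le C\eps|Y|$.

We claim that, for large $L$, every good cube admits a decomposition into polyhedral chains
\begin{equation}\label{eq:cube}
\Gamma_Q=P_Q+Z_Q+\partial S_Q,\qquad\theta\,\M(P_Q)\le(1+C\eps)N_Q,\qquad\M(Z_Q)\le\eps N_Q,
\end{equation}
supported within $CL$ of $Q$. Moreover, $P_Q$ is a copy, dilated by $L$, of a member of a finite family that does not depend on $L$.

Rescale $Q$ to the unit cube, let $T$ be the image of $\Gamma_Q$, and put $\omega=N_Q/L^k$. Then $\M(T)\le C\omega$ and $\M(\partial T)\le C\omega/\eps$. Apply the deformation theorem with $s=c\eps^2$, so that $\M(T'')\le\eps\omega/2$. The cubical chain $T'$ vanishes if $\omega$ is small, and its mass is always at most $C_\eps$. So there are $0<\omega_0<\omega_1$, depending on $\eps$, such that $P_Q=0$ works unless $\omega\in[\omega_0,\omega_1]$.

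The remaining pairs $(T,\omega)$ lie in a compact set. Consider any limit of such pairs with $L\to\infty$. Lemma \ref{lem:lsc}, applied to each of the two components, bounds its mass in the open cube by $\omega/\theta$. Its mass on the boundary of the cube is at most $C\eps\omega$, because $N'_Q\le\eps N_Q$.

Approximate each limit in the flat norm by a polyhedral chain of nearly the same mass. The limits form a compact set, so finitely many approximants serve for all of them, and hence for all pairs once $L$ is large. Projecting onto the cube keeps the supports in it. This proves \eqref{eq:cube}.

Summing, $\gamma$ is homologous in $Y^{CL}$ to $\sum P_Q+Z$ with $\M(Z)\le C\eps|Y|$. At most $C_\eps|Y|/L^k$ of the $P_Q$ are nonzero. So $\partial Z=-\sum\partial P_Q$ has mass $O(|Y|/L)$, and its support is covered by $O(|Y|/L)$ unit balls.

Deform $Z$ to the unit grid. For large $L$, the resulting chain $Z'+Z''$ has mass at most $C\eps|Y|$ and is covered by $C\eps|Y|$ unit balls. Pack the faces of the $P_Q$ with tiles; what is left over is covered by $O(|Y|/L)$ unit balls. Take $P=\sum P_Q+Z'+Z''$, and rename $\eps$ and $L$. \qed

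\subsection{Proof of Lemma \ref{lem:count}}\label{sec:count}
A chain of mesh $1$ lies within distance $2$ of its vertices, so $\theta>0$. A fine triangulation shows that $\theta<\infty$. By the deformation theorem, a cycle of small mass bounds within distance $1/2$ of its support, so $\Omega>0$. The boundary of a large $(k+1)$-cube does not bound within distance $3$ of itself, so $\Omega<\infty$.

Let $Y$ be a $(1,q)$-witness, and take $P$ from Lemma \ref{lem:poly}. By Lemma \ref{lem:stab}, $P$ is alive in $(\spt P,q-L)$. Hence $\theta\,\Omega(q-L)^k\le(1+\eps)|Y|$, which is the lower bound.

For the upper bound, fix $P$ alive in $(\spt P,1)$ with $\M(P)\le\Omega+\eps$. Fix a large $L_0$ with $\tau(L_0)\le(\theta+\eps)L_0^k$. In a chain attaining $\tau(L_0)$ we may discard the simplices that miss the cube.

Dilate $P$ by a large factor $s$ and pack its faces with cubes of side $L_0$. Place a copy of the chain on each cube, multiplied by the coefficient of the face. Apply Lemma \ref{lem:glue}, taking for $O$ the $3$-neighborhood of the part of $\spt(sP)$ that is not interior to a cube. We have $\vol(O^1)\le Cs^k/L_0+o(s^k)$.

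For $L_0$ large, this gives a cycle of mesh at most $1+\eps$ with at most $(\kappa+C\eps)s^k$ vertices. It is homologous to $sP$ within distance $4$ of $\spt(sP)$. Pass to a maximal $\eps$-separated subset of the vertices, and move each point arbitrarily by at most $\eps/3$. By Lemma \ref{lem:stab}, the result contains a $(1+3\eps,s-5)$-witness. Rescaling completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:two}}
Normalize $r_2=1$. Let $\gamma_1,\gamma_2$ be the two cycles, and $Y=Y_1\cup Y_2$. Fix a small $\eps$.

Suppose first that $r_1\le\eps^2$. Since $Y_1$ is $2r_1$-connected, a maximal $\eps$-separated subset of it has at most $1+C\eps|Y_1|$ points. Collapse $Y_1$ onto this subset. Then $\gamma_2$ becomes a homologous cycle of mesh at most $1+\eps$. Hence
\[
|Y_2\setminus Y_1|+1+C\eps|Y_1|\ge N(q/(1+\eps)).
\]
Since $|Y_1|\ge N(q)$, we get $|Y|\ge\frac32\kappa q^k$.

Otherwise choose $\alpha\le1$ from a fixed finite set, with $r_1\le\alpha\le(1+\eps)r_1$. The pair version of Lemma \ref{lem:poly} gives $P=(P_1,P_2)$. Let $a_1$ and $a_2$ be the volumes of $\spt P_1$ and $\spt P_2\setminus\spt P_1$. As $P_1$ is alive at $qr_1$, we have $a_1\ge\Omega(qr_1-L)^k$.

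The cycle $\gamma_1$ is not alive at $R_2$, so $P_2+gP_1$ is alive at $R_2\ge q$ for every $g\in\F$. At almost every point of $\spt P_1$, exactly one value of $g$ cancels the coefficient. Averaging over $g$ gives $(1-1/|\F|)a_1+a_2\ge\Omega(q-L)^k$. Therefore
\[
\frac{(1+\eps)|Y|}{\theta}\ge\alpha^{-k}a_1+a_2\ge\Omega(q-L)^k+\frac{\alpha^{-k}a_1}{|\F|}\ge\Bigl(1+\frac{1-C\eps}{|\F|}\Bigr)\Omega q^k
\]
for large $q$, which proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:local}}
Put $X_0=X\cap B(z,2s)$. We must show that a cycle $\gamma$ that bounds in $K(X,R)$ also bounds in $K(X_0,R)$. In the \cech case, the nearest-point projection onto $B(z,s)$ fixes $\gamma$ and maps $\cU(X,R)$ into $\cU(X_0,R)$.

For the Vietoris--Rips complex we have $k=1$. Write $\gamma=\partial c$, and let $c_1$ consist of the triangles of $c$ with a vertex in $B(z,s)$. The cycle $\beta=\partial c_1-\gamma=-\partial(c-c_1)$ lies within $2R$ of the sphere of radius $s$. Projecting $c-c_1$ radially onto this sphere shows that $\beta$ bounds a singular chain in the shell.

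Replace each edge of $\beta$ by two edges through a point of $X_0$ within $R/10$ of its midpoint. The new cycle is homologous to $\beta$ both in $K(X_0,R)$ and in the shell. It has mesh at most $0.55R$, and it bounds in $X_0^{R/10}$. So its class in $K(X_0,R)$ is zero, and the same holds for $\gamma$. \qed

\subsection{Proof of Lemma \ref{lem:repair}}
Let $F$ be the union of the convex hulls of the simplices of $\gamma$ with a vertex in $B$. Center the balls at a maximal $r/4$-separated subset of $F$ in the torus; this subset has at most $Cj$ points. Any resulting configuration $X'$ satisfies $\spt\gamma\subset\cU(X',r)$. By \eqref{eq:nerve}, it is enough to show that $\gamma$ is alive in $(X',Re^{-Cp^{-k}})$.

If $k=1$, this follows from Lemma \ref{lem:stab}, since $X'\subset X^{5r}$.

In the \cech case, let $y=\sum t_ix_i\in F$ be a convex combination of the vertices of a simplex. For every $z$,
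\[
\operatorname{dist}(z,X)^2\le\sum t_i|z-x_i|^2=|z-y|^2+\sum t_i|x_i-y|^2\le|z-y|^2+16r^2 .
\]
If $k=2$, this gives $\cU(X',Re^{-Cp^{-2}})\subset\cU(X,R)$, which suffices.

If $k=d-1$, then $\gamma$ has nonzero winding number about some $z\notin\cU(X,R)$. By the last display, every center is at distance at least $R-Cr/p$ from $z$. Push the centers radially away from $z$, by at most $Cr/p$, so that their balls avoid $B(z,R)$. We still have $\spt\gamma\subset\cU(X',r)$, and now $z\notin\cU(X',R)$. So $\gamma$ is alive in $(X',R)$. \qed

\section{Conclusion}

The law of large numbers conjectured in \cite{BKS} holds for both filtrations in every degree, over every finite field. In the cases of Theorem \ref{thm:gumbel}, the fluctuations are Gumbel on the relative scale $1/(k\log n)$.

We expect the same Gumbel law for the Vietoris--Rips filtration with $k\ge2$, and for the \cech filtration with $3\le k\le d-2$, but we have not proved it. The main obstacle is Lemma \ref{lem:repair}. In those cases our local repair may reduce the death time by a relative amount of order $1/p$ or $1/p^2$, respectively, while the argument tolerates only about $p^{-k}$.

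It also remains open whether round spheres attain $\Omega$ for the Vietoris--Rips filtration, and whether the results extend to fields of characteristic zero, where the compactness theorem we use is not available.

\end{document}
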